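\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A direct proof of the stochastic scaling limit to 2D Smagorinsky type models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Flandoli, Luo and Luongo that 2D Navier--Stokes equations with nonlinear transport noise converge to a Smagorinsky type model. One deterministic stability estimate yields existence and uniqueness of the limit, convergence, and a rate.
\end{abstract}

\textbf{Keywords:} Smagorinsky model, transport noise, scaling limit, stability estimate, convergence rate

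\textbf{MSC (2020):} 60H15, 76D05

\section{Introduction}

Transport noise acting on very small scales can produce an eddy viscosity on the large ones. Galeati \cite{Gal} proved this for linear transport equations, and Flandoli, Galeati and Luo \cite{FGL21} for the 2D Euler equations. In those works the additional viscosity is constant. Flandoli, Luo and Luongo \cite{FLL} obtained a viscosity that depends on the solution. They showed that the stochastic vorticity equation
\begin{equation}\label{strat}
d\omega+(u\cdot\nabla\omega-\nu\Delta\omega)\,dt=-\sum_k\theta_k\,\sigma_k\cdot\nabla f(\omega)\circ dW^k
\end{equation}
converges, as $\sup_k|\theta_k|\to0$ with $\sum_k\theta_k^2=1$, to
\begin{equation}\label{smag}
\partial_t\overline\omega+\overline u\cdot\nabla\overline\omega=\nu\Delta\overline\omega+\Delta g(\overline\omega),\qquad g'=\tfrac14(f')^2.
\end{equation}
When $g'(r)$ is a multiple of $|r|$, this is the Smagorinsky model in vorticity form of \cite{CJM}.

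The proof in \cite{FLL} is by stochastic compactness. It bounds high moments of time increments, deduces fractional Sobolev estimates in time, and applies two compactness criteria and Skorohod's representation theorem. It then identifies the limit and proves uniqueness for \eqref{smag} by a separate argument. We know of no other proof. A related limit for the Stefan problem \cite{CFG} is also obtained through tightness. For constant eddy viscosity there is a direct method \cite{FGL24}, but it rests on the heat semigroup and treats the nonlinearity as a perturbation. It does not apply as it stands to the second order term $\Delta g(\omega)$.

Here we replace the whole compactness scheme by one deterministic estimate, Proposition~\ref{stability}: two functions of bounded enstrophy that almost solve \eqref{smag}, in a very weak norm, are close in $H^{-1}$. Its proof is Gr\"onwall's lemma for finitely many Fourier modes, with the number of modes chosen by the pigeonhole principle. The noise enters only through a second moment bound for a martingale. Tightness comes last, as a consequence of convergence. We cover the full range of nonlinearities and the topologies of \cite{FLL}, use none of its lemmas, and obtain a rate as well.

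Several ingredients are borrowed. Viewing the It\^o term as a small forcing and comparing solutions path by path is the strategy of \cite{FGL24}, and subtracting the noise to recover the ordinary chain rule goes back at least to \cite{BT}. The martingale bound by Bessel's inequality is the one used in \cite{Gal,FGL21,FLL}. Monotonicity of nonlinear diffusions in $H^{-1}$ is classical \cite{Bre}, and the uniqueness proof in \cite{FLL} is an $H^{-1}$ estimate, following \cite{AB}. Selecting a good scale by pigeonholing is a standard device, see \cite{Tao}. Our contribution is the truncated $H^{-1}$ estimate that combines them and tolerates a rough error in the equation.

Section~\ref{sec:idea} explains the idea informally. Section~\ref{sec:setting} contains the statement and two elementary lemmas. The stability estimate is proved in Section~\ref{sec:stability} and applied to the stochastic equation in Section~\ref{sec:limit}.

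\section{The heuristic idea}\label{sec:idea}

This section is only motivation. In \eqref{strat}, the velocity of the small eddies is modeled by a white noise in time with local amplitude $f'(\omega)$. The It\^o--Stratonovich corrector is $\Delta g(\omega)$ for every admissible $\theta$. Thus $\omega$ solves \eqref{smag} up to a martingale $M$, which is small in a negative Sobolev norm.

One would like to test the equation for $w=\omega-\overline\omega$ against $(-\Delta)^{-1}w$, because the nonlinear diffusion then has a good sign. But $M$ is rough in time and only weakly small. We therefore work with $v=\Pi^n(w-M)$, where $\Pi^n$ keeps the frequencies up to $n$. The path $v$ is absolutely continuous, and $\Pi^nM$ is small in every spatial norm when $n$ is fixed.

The truncation spoils the sign by an error of size $n\|w-\Pi^nw\|_{L^2_tL^2_x}$. For a given $n$, the bound on $\nabla w$ in $L^2_tL^2_x$ says only that this error is bounded. However, the same bound makes its square summable against the divergent weight $1/n$. So the error is small for some $n$ in any sufficiently long range of scales, and one such $n$ is enough.

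\section{Functional Setting and Main Results}\label{sec:setting}

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $\mathbb Z^2_0=\mathbb Z^2\setminus\{0\}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of square integrable functions or vector fields on $\mathbb T^2$. For $k\in\mathbb Z_0^2$, put $e_k(x)=\sqrt2\cos(2\pi k\cdot x)$ if the first nonzero coordinate of $k$ is positive, and $e_k(x)=\sqrt2\sin(2\pi k\cdot x)$ otherwise. The vector fields $\sigma_k=e_k\,k^\perp/|k|$, with $k^\perp=(k_2,-k_1)$, are orthonormal. The space $H^s$ consists of the zero mean distributions with
\[
\|\xi\|_{H^s}^2=\sum_{l\in\mathbb Z^2_0}(2\pi|l|)^{2s}\langle\xi,e_l\rangle^2<\infty ,
\]
so that $\|\xi\|_{H^1}=\|\nabla\xi\|$. We denote by $\Pi^n$ the projection on the span of $\{e_l:|l|\le n\}$, and by $K=-\nabla^\perp(-\Delta)^{-1}$ the Biot--Savart operator, which gives the velocity $u=K[\omega]$.

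Fix $T>0$, $\nu>0$, $\omega_0\in H^0$, and $f\in C^1(\mathbb R)$ such that
\begin{equation}\label{growth}
|f'(r)|\le C_f(1+|r|^\alpha)\qquad\text{for some }\alpha\in[0,1].
\end{equation}
Set $g(r)=\frac14\int_0^rf'(\tau)^2\,d\tau$. The coefficients of the noise satisfy
\begin{equation}\label{theta}
\sum_{k\in\mathbb Z^2_0}\theta_k^2=1,\qquad \theta_k=\theta_l\ \text{ whenever }|k|=|l| .
\end{equation}
In particular $\|\theta\|_{\ell^\infty}\le1/2$, since each nonzero value occurs at least four times. The drift of \eqref{smag} is also the It\^o drift of \eqref{strat}. It is the distribution $A(\xi)$ defined, for $\xi\in H^1$, by
\[
\langle A(\xi),\phi\rangle=\langle\nu\xi+g(\xi),\Delta\phi\rangle+\langle\xi K[\xi],\nabla\phi\rangle,\qquad\phi\in C^\infty(\mathbb T^2).
\]
The following notions of solution are those of \cite{FLL}.

\begin{definition}\label{def:stoch}
A weak solution of \eqref{strat} is an adapted, weakly continuous $H^0$-valued process $\omega$, on a filtered probability space carrying independent Brownian motions $W^k$, such that $\mathbb E[\sup_t\|\omega_t\|^2+\int_0^T\|\nabla\omega_t\|^2dt]<\infty$ and, for each smooth $\phi$, almost surely for all $t\in[0,T]$,
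\[
\langle\omega_t-\omega_0,\phi\rangle=\int_0^t\langle A(\omega_s),\phi\rangle\,ds+\sum_k\theta_k\int_0^t\langle f(\omega_s),\sigma_k\cdot\nabla\phi\rangle\,dW^k_s .
\]
\end{definition}

\begin{definition}\label{def:det}
A weak solution of \eqref{smag} is a weakly continuous function $\overline\omega:[0,T]\to H^0$ that belongs to $L^2(0,T;H^1)$ and satisfies
\[
\langle\overline\omega_t-\omega_0,\phi\rangle=\int_0^t\langle A(\overline\omega_s),\phi\rangle\,ds
\]
for all smooth $\phi$ and all $t\in[0,T]$.
\end{definition}

As in \cite{FLL}, the scaling limit concerns weak solutions of \eqref{strat} with the enstrophy bound
\begin{equation}\label{energy}
\sup_{t\le T}\|\omega_t\|^2+2\nu\int_0^T\|\nabla\omega_t\|^2\,dt\le2\|\omega_0\|^2\qquad\text{almost surely.}
\end{equation}
Convergence takes place in $\mathcal X=C([0,T];H^-)\cap L^2(0,T;H^{1-})$. This is the separable Fr\'echet space defined by the norms
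\[
|\xi|_s=\|\xi\|_{C([0,T];H^{-s})}+\|\xi\|_{L^2(0,T;H^{1-s})},\qquad s=\tfrac12,\tfrac13,\dots
\]

\begin{theorem}\label{main}
Let $\theta^N$ satisfy \eqref{theta}, with $\varepsilon_N:=\|\theta^N\|_{\ell^\infty}\to0$. For each $N$, let $\omega^N$ be a weak solution of \eqref{strat} with coefficients $\theta^N$ that satisfies \eqref{energy}, and let $Q^N$ be its law on $\mathcal X$. Then \eqref{smag} has exactly one weak solution $\overline\omega$, the family $\{Q^N\}_N$ is tight on $\mathcal X$, and $Q^N$ converges weakly to the Dirac mass at $\overline\omega$. Moreover, for a constant $C$ independent of $N$,
\begin{equation}\label{rate}
\mathbb E\Big[\sup_{t\le T}\|\omega^N_t-\overline\omega_t\|_{H^{-1}}^2\Big]\le C\,|\log\varepsilon_N|^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Apart from the additional estimate \eqref{rate}, this is \cite[Theorem~5]{FLL}. The bound \eqref{energy} is not repeated in the statement there, but it is imposed on $\omega^N$ at the start of \cite[Section~5]{FLL} and used throughout the proof. The existence of such solutions of \eqref{strat} is a separate result, \cite[Theorem~2]{FLL}, which we do not reprove. Here, as there, they are the data of the theorem.
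\end{remark}

\subsection{Preparatory results}

For $L>0$, let $\mathcal E_L$ be the set of weakly continuous $\xi:[0,T]\to H^0$ with
\[
\sup_{t\le T}\|\xi_t\|\le L,\qquad\int_0^T\|\nabla\xi_t\|^2\,dt\le L^2 .
\]
Such paths are continuous in $H^{-s}$ for every $s>0$, so $\mathcal E_L\subset\mathcal X$. From now on, $C$ and the constants implicit in $\lesssim$ depend only on $L$, $T$, $\nu$ and $f$.

\begin{lemma}\label{algebra}
Let $\xi,\zeta\in\mathcal E_L$. Put $w=\xi-\zeta$ and $h=1+\|\nabla\xi\|+\|\nabla\zeta\|$, so that $\int_0^Th^2\,dt\lesssim1$. For almost every time,
\begin{equation}\label{difference}
\langle A(\xi)-A(\zeta),\phi\rangle=\langle aw,\Delta\phi\rangle+\langle b,\nabla\phi\rangle ,
\end{equation}
where the function $a$ and the vector field $b$ satisfy
\[
a\ge\nu,\qquad\|a\|\lesssim h,\qquad\|b\|\lesssim h\|w\| .
\]
Also $\|f(\xi)\|\lesssim1+\|\nabla\xi\|$.
\end{lemma}

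\begin{proof}
Take $a=\nu+\int_0^1g'(\zeta+\tau w)\,d\tau$ and $b=wK[\xi]+\zeta K[w]$. By \eqref{growth}, $\nu\le a\lesssim1+\xi^2+\zeta^2$ and $|f(\xi)|\lesssim1+\xi^2$. The bounds on $\|a\|$ and $\|f(\xi)\|$ follow from Ladyzhenskaya's inequality $\|\xi\|_{L^4}^2\lesssim\|\xi\|\,\|\nabla\xi\|$. Since $K$ gains one derivative, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\[
\|b\|\le\|w\|\,\|K[\xi]\|_{L^\infty}+\|\zeta\|_{L^4}\|K[w]\|_{L^4}\lesssim h\|w\| .
\]
\end{proof}

\begin{lemma}\label{pigeon}
Let $w\in L^2(0,T;H^1)$ and let $m\ge2$ be an integer. There is an integer $n\in[m,m^2]$ such that
\[
n^2\int_0^T\|w_t-\Pi^nw_t\|^2\,dt\le\frac1{\log m}\int_0^T\|\nabla w_t\|^2\,dt .
\]
\end{lemma}

\begin{proof}
At almost every time,
\[
\sum_{n\ge1}\frac1n\cdot n^2\|w-\Pi^nw\|^2=\sum_l\langle w,e_l\rangle^2\sum_{1\le n<|l|}n\le\|\nabla w\|^2 .
\]
Integrate in time and use $\sum_{n=m}^{m^2}1/n\ge\log m$.
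\end{proof}

\section{Stability of approximate solutions}\label{sec:stability}

We measure how far a path $\xi\in\mathcal E_L$ is from solving \eqref{smag} by its residual
\[
R_t(\xi)=\xi_t-\omega_0-\int_0^tA(\xi_s)\,ds .
\]
This is a well defined zero mean distribution, by Lemma~\ref{algebra} with $\zeta=0$. Define $\rho(\xi)\in[0,\infty]$ by
\[
\rho(\xi)^2=\sup_{t\le T}\sum_{l\in\mathbb Z^2_0}|l|^{-6}\langle R_t(\xi),e_l\rangle^2 .
\]
The weak solutions of \eqref{smag} are exactly the paths that lie in some $\mathcal E_L$ and have $\rho=0$.

\begin{proposition}\label{stability}
For all $\xi,\zeta\in\mathcal E_L$ and all integers $m\ge2$,
\begin{equation}\label{stab}
\sup_{t\le T}\|\xi_t-\zeta_t\|_{H^{-1}}^2\lesssim(\log m)^{-1/2}+m^8\big(\rho(\xi)+\rho(\zeta)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $w,h,a,b$ be as in Lemma~\ref{algebra}, and put $\rho=\rho(\xi)+\rho(\zeta)$. The left side of \eqref{stab} is at most $4L^2$, so we may assume $m^8\rho\le1$. Choose $n\in[m,m^2]$ by Lemma~\ref{pigeon}, and split $w=v+z$, where
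\[
r=\Pi^n\big(R(\xi)-R(\zeta)\big),\qquad v=\Pi^nw-r,\qquad z=(w-\Pi^nw)+r .
\]
We have $\|r_t\|\le n^3\rho\le m^{-2}$. Together with the choice of $n$, this gives
\begin{equation}\label{z}
n\|z\|_{L^2(0,T;H^0)}\lesssim(\log m)^{-1/2}+m^8\rho,\qquad\sup_{t\le T}\|z_t\|_{H^{-1}}\lesssim\frac1m .
\end{equation}
It also gives $\|v_t\|\lesssim1$. As $v_t$ is a combination of at most $(2n+1)^2$ functions $e_l$, the Cauchy--Schwarz inequality yields $\|v_t\|_{L^\infty}\lesssim n$.

By the definition of the residual,
\[
v_t=\int_0^t\Pi^n\big(A(\xi_s)-A(\zeta_s)\big)\,ds .
\]
Thus $v$ is an absolutely continuous path in a finite dimensional space, with $v_0=0$. Let $\psi=(-\Delta)^{-1}v$, so that $\Pi^n\psi=\psi$ and $\|\nabla\psi\|=\|v\|_{H^{-1}}$. The chain rule and \eqref{difference} give, for almost every time,
\[
\frac12\frac d{dt}\|v\|_{H^{-1}}^2=-\langle aw,v\rangle+\langle b,\nabla\psi\rangle .
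\]
Since $w=v+z$ and $a\ge\nu$, the first term satisfies
\begin{equation}\label{diffusion}
-\langle aw,v\rangle\le-\nu\|v\|^2+\|a\|\,\|z\|\,\|v\|_{L^\infty}\le-\nu\|v\|^2+Cnh\|z\| .
\end{equation}
For the second, Young's inequality and $\|v\|_{H^{-1}}\lesssim1$ give
\[
\langle b,\nabla\psi\rangle\le Ch\big(\|v\|+\|z\|\big)\|v\|_{H^{-1}}\le\nu\|v\|^2+Ch^2\|v\|_{H^{-1}}^2+Ch\|z\| .
\]
Adding the two bounds, we obtain
\[
\frac d{dt}\|v\|_{H^{-1}}^2\lesssim h^2\|v\|_{H^{-1}}^2+nh\|z\| .
\]
Because $\int_0^Th^2\,dt\lesssim1$, Gr\"onwall's lemma and the Cauchy--Schwarz inequality yield
\begin{equation}\label{gronwall}
\sup_{t\le T}\|v_t\|_{H^{-1}}^2\lesssim n\|z\|_{L^2(0,T;H^0)} .
\end{equation}
Now \eqref{stab} follows from $w=v+z$ and \eqref{z}.
\end{proof}

\section{Scaling limit}\label{sec:limit}

By \eqref{energy}, there is an $L$ independent of $N$ such that $\omega^N\in\mathcal E_L$ almost surely. Each expectation below involves a single $N$, so the solutions may be defined on different probability spaces.

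\subsection{The martingale term}

\begin{lemma}\label{martingale}
We have $\mathbb E[\rho(\omega^N)^2]\lesssim\varepsilon_N^2$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:stoch}, $\langle R_t(\omega^N),e_l\rangle$ is the stochastic integral appearing there with $\phi=e_l$. Doob's inequality, the It\^o isometry, Bessel's inequality for $\{\sigma_k\}$ and Lemma~\ref{algebra} give
\begin{align*}
\mathbb E\sup_{t\le T}\langle R_t(\omega^N),e_l\rangle^2
&\le4\,\mathbb E\int_0^T\sum_k(\theta^N_k)^2\langle f(\omega^N_t)\nabla e_l,\sigma_k\rangle^2\,dt\\
&\le4\varepsilon_N^2\,\mathbb E\int_0^T\|f(\omega^N_t)\nabla e_l\|^2\,dt\lesssim\varepsilon_N^2|l|^2 .
\end{align*}
Multiply by $|l|^{-6}$ and sum over $l\in\mathbb Z^2_0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Two weak solutions of \eqref{smag} lie in a common $\mathcal E_{L'}$ and have zero residual. Letting $m\to\infty$ in \eqref{stab} shows that they coincide.

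\emph{Existence.} By Lemma~\ref{martingale}, for each $N$ we can pick one trajectory $\xi^N\in\mathcal E_L$ of $\omega^N$ with $\rho(\xi^N)\lesssim\varepsilon_N$. Apply \eqref{stab} to $\xi^N$ and $\xi^{N'}$, let $N,N'\to\infty$, and then let $m\to\infty$. This shows that $(\xi^N)$ is Cauchy in $C([0,T];H^{-1})$. Its limit $\overline\omega$ satisfies the two bounds defining $\mathcal E_L$, by Fatou's lemma for the Fourier series. Being bounded in $H^0$ and continuous in $H^{-1}$, it is weakly continuous in $H^0$. So $\overline\omega\in\mathcal E_L$.

Put $w^N=\xi^N-\overline\omega$. The inequality $\|w^N\|^2\le\|w^N\|_{H^{-1}}\|\nabla w^N\|$ shows that $w^N\to0$ in $L^2(0,T;H^0)$. By Lemma~\ref{algebra}, for each $l$ and $t$,
\[
\big|\langle R_t(\xi^N)-R_t(\overline\omega),e_l\rangle\big|\lesssim|l|\,\|w^N_t\|_{H^{-1}}+|l|^2\|w^N\|_{L^2(0,T;H^0)}\longrightarrow0 .
\]
Since $\rho(\xi^N)\to0$, we get $\rho(\overline\omega)=0$. Thus $\overline\omega$ is a weak solution.

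\emph{Convergence.} Apply \eqref{stab} to $\omega^N$ and $\overline\omega$ and take expectations. By Lemma~\ref{martingale},
\[
\mathbb E\Big[\sup_{t\le T}\|\omega^N_t-\overline\omega_t\|^2_{H^{-1}}\Big]\lesssim(\log m)^{-1/2}+m^8\varepsilon_N .
\]
The choice $m=\lceil\varepsilon_N^{-1/9}\rceil$ proves \eqref{rate}. For $0<s<1$ we have the interpolation inequalities
\[
\|w\|_{H^{-s}}\le\|w\|_{H^{-1}}^{s}\|w\|^{1-s},\qquad\|w\|_{H^{1-s}}\le\|w\|_{H^{-1}}^{s/2}\|\nabla w\|^{1-s/2}.
\]
As $\omega^N$ and $\overline\omega$ lie in $\mathcal E_L$, they imply
\[
|\omega^N-\overline\omega|_s\lesssim\sup_{t\le T}\|\omega^N_t-\overline\omega_t\|_{H^{-1}}^{s/2}.
\]
Hence the distance in $\mathcal X$ from $\omega^N$ to $\overline\omega$ tends to zero in probability, and $Q^N$ converges weakly to the Dirac mass at $\overline\omega$. Finally, a weakly convergent sequence of probability measures on a complete separable metric space is tight \cite[Theorem~5.2]{Bil}.
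\end{proof}

\medskip
The choice of a good scale is needed only at the endpoint $\alpha=1$. Below it, the same computation gives a power rate. This includes the classical Smagorinsky model, for which $\alpha=1/2$.

\begin{corollary}
If $\alpha<1$, the right side of \eqref{rate} can be replaced by $C\varepsilon_N^{(1-\alpha)/4}$.
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{stability}, take any integer $n\ge1$ with $n^4\rho\le1$. Then $\|r_t\|\le1/n$, so both $\|z\|_{L^2(0,T;H^0)}$ and $\sup_t\|z_t\|_{H^{-1}}$ are $\lesssim1/n$. Since $a\lesssim1+|\xi|^{2\alpha}+|\zeta|^{2\alpha}$, Ladyzhenskaya's inequality gives $\|a\|_{L^{2/\alpha}}\lesssim h$, with $2/\alpha=\infty$ if $\alpha=0$. Also
\[
\|v\|_{L^{2/(1-\alpha)}}\le\|v\|^{1-\alpha}\|v\|_{L^\infty}^\alpha\lesssim n^\alpha .
\]
H\"older's inequality with these exponents replaces the factor $n$ by $n^\alpha$ in \eqref{diffusion} and \eqref{gronwall}. Therefore $\sup_t\|w_t\|^2_{H^{-1}}\lesssim n^{\alpha-1}$. For $0<\rho\le1$, the choice $n=\lfloor\rho^{-1/4}\rfloor$ gives
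\[
\sup_{t\le T}\|w_t\|_{H^{-1}}^2\lesssim\rho^{(1-\alpha)/4}.
\]
This bound is trivial for $\rho>1$, and for $\rho=0$ it follows by letting $n\to\infty$. Apply it to $\omega^N$ and $\overline\omega$, and conclude by Lemma~\ref{martingale} and Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. Azzam and J. Bedrossian. Bounded mean oscillation and the uniqueness of active scalar equations. \emph{Trans. Amer. Math. Soc.} 367 (2015), 3095--3118.

\bibitem{BT} A. Bensoussan and R. Temam. \'Equations stochastiques du type Navier--Stokes. \emph{J. Funct. Anal.} 13 (1973), 195--222.

\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{Bre} H. Br\'ezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

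\bibitem{CFG} I. Ciotir, F. Flandoli and D. Goreac. The Stefan problem with mushy region as a scaling limit of stochastic PDE with turbulent transport. arXiv:2505.12847, 2025.

\bibitem{CJM} G.-H. Cottet, D. Jiroveanu and B. Michaux. Vorticity dynamics and turbulence models for large-eddy simulations. \emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 187--207.

\bibitem{FGL21} F. Flandoli, L. Galeati and D. Luo. Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations. \emph{J. Evol. Equ.} 21 (2021), 567--600.

\bibitem{FGL24} F. Flandoli, L. Galeati and D. Luo. Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations} 394 (2024), 237--277.

\bibitem{FLL} F. Flandoli, D. Luo and E. Luongo. 2D Smagorinsky type large eddy models as limits of stochastic PDEs. arXiv:2302.13614, 2023.

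\bibitem{Gal} L. Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 833--868.

\bibitem{Tao} T. Tao. Exploring the toolkit of Jean Bourgain. \emph{Bull. Amer. Math. Soc.} 58 (2021), 155--171.

\end{thebibliography}

\end{document}
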